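\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{frontmatter}

\title{Upper bounds on lepton flavor violating quarkonium decays in supersymmetric seesaw models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive one-loop upper bounds on $J/\Psi,\Upsilon\to\ell\tau$ ($\ell=e,\mu$) in the R-parity conserving MSSM with a high-scale seesaw. They hold for arbitrary sfermion mixing, phases, and gaugino and higgsino masses, and no cancellation can evade them. Under a mild condition on the sfermion masses, and for $\tan\beta$ between about 2 and 50, we obtain $\BR(J/\Psi\to\ell\tau)<9\times10^{-14}$ and $\BR(\Upsilon(1S)\to\ell\tau)<2.5\times10^{-11}$. The maxima previously reported for this model, $1.6\times10^{-7}$ and $5.3\times10^{-7}$, therefore cannot be reached. At the parameter point where they were reported, the bounds are $3\times10^{-18}$ and $1\times10^{-16}$.
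\end{abstract}

\begin{keyword}
Lepton flavor violation \sep supersymmetry \sep seesaw \sep quarkonium
\end{keyword}
\end{frontmatter}

\section{Introduction}

Any observation of lepton flavor violation (LFV) among charged leptons would establish physics beyond the Standard Model. Vector quarkonia offer clean two-body channels in which to look for it. The present limits at 90\% C.L.\ are $\BR(J/\Psi\to\mu\tau)<2.0\times10^{-6}$, $\BR(J/\Psi\to e\tau)<7.5\times10^{-8}$ and $\BR(\Upsilon(1S)\to\mu\tau)<2.6\times10^{-6}$ \cite{exp}. A super tau-charm factory could collect about $10^{13}$ $J/\Psi$ mesons \cite{Ardu}, so it matters how large the rates can be in well-motivated models.

Sun, Feng, Gao and Zhao \cite{Sun} studied this question in the minimal supersymmetric Standard Model (MSSM) with a type I seesaw. They reported that $\BR(J/\Psi\to\mu^+\tau^-)$ and $\BR(\Upsilon\to\mu^+\tau^-)$ can reach $1.6\times10^{-7}$ and $5.3\times10^{-7}$. Later numerical studies of extended supersymmetric models found large rates in some cases \cite{Dong} and very small ones in others \cite{MRSSM}. Such studies sample chosen parameter regions and do not bound a model as a whole.

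Indirect limits from lepton decays and $\mu$--$e$ conversion go back to Refs.~\cite{NPZ}, and the effective theory was developed in Ref.~\cite{Hazard}. The most systematic analysis is that of Calibbi, Li, Marcano and Schmidt \cite{Calibbi}. They find that the $\ell\tau$ modes generically lie two to three orders of magnitude below present sensitivities, but that cancellations in $\tau$ decays allow $\Upsilon\to\ell\tau$ to saturate its experimental limit. Drell--Yan tails avoid such cancellations \cite{DY1,DY2}. Inserted in Eq.~(\ref{rate}) below, the limits of Ref.~\cite{DY1} correspond to a few times $10^{-11}$ for $J/\Psi$ and a few times $10^{-8}$ for $\Upsilon$. They require the new particles to be heavy compared with LHC collision energies, which need not be true of superpartners.

In this work we bound the rates over the parameter space of the model, light sleptons included. Penguin diagrams do not distinguish quark generations, so $\tau\to\ell\rho,\ell\omega,\ell\phi$ probe the same penguins as the quarkonium decays. Only box diagrams can spoil this correspondence, and we bound them by an operator inequality valid for all mass matrices. We then bound the penguins themselves in closed form, which gives much stronger limits for heavy sleptons. The one-loop amplitudes are well known \cite{Hisano,loops,Crivellin}, and Ilakovac has used Schwarz inequalities to bound LFV amplitudes in heavy-neutrino models \cite{Ilakovac}. To our knowledge, the supersymmetric inequalities below and the resulting limits are new.

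Section~\ref{sec:2} sets up the rates, derives the box bound and states the penguin bounds. Section~\ref{sec:3} evaluates them, and Section~\ref{sec:4} concludes. The penguin bounds are proved in \ref{app}.

\section{Formalism}
\label{sec:2}

As in Ref.~\cite{Sun}, R-parity is conserved, the right-handed neutrinos are very heavy, and we work at one loop. We drop terms suppressed by the seesaw scale. The remaining effect of the seesaw is to renormalize the soft terms, which we leave arbitrary. We keep operators of dimension at most six below the weak scale, so sfermions must be much heavier than the meson. The mass of $\ell$ is neglected in the kinematics. Within this approximation the inequalities are exact, and no mass-insertion expansion is made.

\subsection{Masses and couplings}

There is a neutral sector ($\chi=0$) of neutralinos and charged sleptons, and a charged sector ($\chi=\pm$) of charginos and sneutrinos. In either sector, let $M$ be the symmetric mass matrix of the Weyl gauginos and higgsinos, and let $\cM$ be the slepton mass-squared matrix. For Euclidean loop momentum $k$ and $t=k^2$, define
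\begin{equation}
R=(t+M^\dagger M)^{-1},\qquad S=(t+\cM)^{-1}.
\end{equation}
Let $m$ be a lower bound on all slepton and sneutrino masses, $m_{\tilde q}$ on all squark masses, and $m_C$ on the chargino masses. The only loop function needed is
\begin{equation}
L(a,b)=\int_0^\infty\!\frac{dt}{(t+a^2)(t+b^2)}=\frac{\ln(a^2/b^2)}{a^2-b^2}.
\end{equation}

Let $\Pi_\ell$ and $\Pi_\tau$ project on the sleptons of each flavor. We measure LFV by a number $\epsilon$ such that, in both sectors and for all $t\ge0$,
\begin{equation}
\|\Pi_\ell S\,\Pi_\tau\|\le\frac{\epsilon}{t+m^2}.
\label{eps}
\end{equation}
One can always take $\epsilon=1/2$. Indeed, if $0\le O\le c$, then $\|O-c/2\|\le c/2$, so every off-diagonal block of $O$ has norm at most $c/2$. If $\cM$ couples the flavor $\ell$ only to $\tau$, the identity $\Pi_\ell(t+\cM)S\,\Pi_\tau=0$ shows that $\epsilon=\|\Pi_\ell\cM\Pi_\tau\|/m^2$ is also admissible.

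Left--right mixing of the charged sleptons is measured by
\begin{equation}
\delta=\big\|\cM_{LL}^{-1/2}\cM_{LR}\cM_{RR}^{-1/2}\big\|,\qquad \xi=\frac{\delta}{\sqrt{1-\delta^2}}.
\end{equation}
Positivity of $\cM$ implies $\delta<1$.

Each left-handed Weyl quark or lepton field $f$ has a vertex $f\,\psi_a\varphi_s(Y_f)_{sa}$, where $\psi$ is a gaugino or higgsino and $\varphi$ is a sfermion or its conjugate. The neutral gaugino coupling is $n_f$, with $n_f^2=2[g^2T_3^2+g'^2(Q-T_3)^2]$, and the neutral higgsino coupling is the Yukawa coupling $y_f$. For a lepton of chirality $X=L,R$ we write $n_X$ for $n_f$, and $N_{Xf}$ for the Hilbert--Schmidt norm $\|Y_f\|_2$:
\begin{equation}
N^0_{Xf}=(n_X^2+y_f^2)^{1/2},\qquad N^\pm_{Lf}=g,\qquad N^\pm_{Rf}=y_f .
\end{equation}
For a quark we need the operator norm $\kappa$ of $Y_f$. Gauginos and higgsinos couple to orthogonal squark states, so
\begin{equation}
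\kappa^0_{L,R}=\max(n_{q_{L,R}},y_q),\qquad \kappa^\pm_L=\max(g,y_q'),\qquad \kappa^\pm_R=y_q .
\end{equation}
Here $y'_q$ is the norm of the charged higgsino couplings of $q_L$. It is at most $y_t$ for the $b$ quark, and is below $g$ for the lighter quarks.

\subsection{Decay rates}

Only vector and tensor quark currents connect a vector meson $V$ to the vacuum, so Higgs exchange does not contribute. Let $C^q_X$ be the coefficient of $(\bar\ell\gamma^\mu P_X\tau)(\bar q\gamma_\mu q)$. Let $C^q_{T,X}$ be that of $(\bar\ell\sigma^{\mu\nu}P_{\bar X}\tau)(\bar q\sigma_{\mu\nu}q)$, where $\bar X$ is the chirality opposite to $X$. We use the photon form factors $A_1$ (charge radius) and $A_2$ (dipole) of Ref.~\cite{Hisano}, for which
\begin{equation}
\Gamma(\tau\to\ell\gamma)=\frac{\alpha}{4}m_\tau^5|A_2|^2 .
\label{rad}
\end{equation}
A quantity without its index $X$ is a vector in $\mathbb C^2$, and $|\cdot|$ is its Euclidean norm.

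Put $r=m_\tau/m_V$. The amplitude is $e^2Q_qf_Vm_V$ times the leptonic matrix element of
\[
\sum_X\varepsilon_\mu\Big(F_X\gamma^\mu P_X+G_X\frac{i\sigma^{\mu\nu}q_\nu}{m_V}P_{\bar X}\Big),
\]
where, up to phase conventions,
\begin{equation}
F_q=\frac{C^q}{e^2Q_q}=F^\gamma+F^Z_q+F_q^{\rm box},\qquad
G_q=rA_2+G^{\rm box}_q .
\end{equation}
Here $F^\gamma=A_1$ and $G_q^{\rm box}=2(f_V^T/f_V)C_T^q/(e^2Q_q)$. We take $|f_V^T/f_V|\le1$, in line with the values used in Refs.~\cite{Hazard,Calibbi}. QCD running toward low energy only reduces $C_T^q$. For ideally mixed light mesons,
\begin{equation}
F_\phi=F_s,\qquad F_\rho=\tfrac13(2F_u+F_d),\qquad F_\omega=2F_u-F_d,
\label{light}
\end{equation}
and the same combinations apply to $G^{\rm box}$.

The spin-summed squared amplitude follows from Eq.~(11) of Ref.~\cite{Calibbi} with one massless lepton. It equals
\[
(e^2Q_qf_V)^2m_V^4\,|1-r^2|\,\big(2|F+rG|^2+|rF+G|^2\big),
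\]
and by crossing it describes both $V\to\ell\tau$ and $\tau\to\ell V$. We eliminate $f_V$ using $\Gamma^V_{ee}=4\pi\alpha^2Q_q^2f_V^2/(3m_V)$, and sum over both charge assignments in $V\to\ell\tau$. The result is
\begin{equation}
\BR=k_V^2\,\frac{2|F+rG|^2+|rF+G|^2}{2+r^2},
\label{rate}
\end{equation}
with
\begin{equation}
k_V^2=m_V^4(1-r^2)^2(2+r^2)\times
\begin{cases}
\Gamma^V_{ee}/(2\Gamma_V), & V\to\ell\tau,\\
3\Gamma^V_{ee}/(8r^3\Gamma_\tau), & \tau\to\ell V .
\end{cases}
\end{equation}
Thus $\sqrt{\BR}$ is a norm of the pair $(F,G)$. With $\lambda_V^2=(1+2r^2)/(2+r^2)$, the triangle inequality gives
\begin{equation}
k_V\big(|F|-\lambda_V|G|\big)\le\sqrt{\BR}\le k_V\big(|F|+\lambda_V|G|\big).
\label{tri}
\end{equation}

\subsection{Box diagrams}

For all mass matrices, the boxes obey
\begin{align}
|F^{\rm box}_{q,X}|&\le\frac{\epsilon\,L(m,m_{\tilde q})}{128\pi^2e^2|Q_q|}
\sum_\chi N^\chi_{X\ell}N^\chi_{X\tau}\big[(\kappa^\chi_L)^2+(\kappa^\chi_R)^2\big],
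\label{boxF}\\
|G^{\rm box}_{q,X}|&\le\frac{\epsilon\,L(m,m_{\tilde q})}{128\pi^2e^2|Q_q|}
\sum_\chi N^\chi_{X\ell}N^\chi_{\bar X\tau}\,\kappa^\chi_L\kappa^\chi_R .
\label{boxG}
\end{align}

To prove this, fix a sector and the external chiralities. In every box a slepton joins the two leptons, a squark joins the two quarks, and a fermion line joins each lepton to one quark. The fermion propagators are $\sigma\!\cdot\!k\,R$ and $RM^\dagger$. With its two vertices, the line attached to lepton $f$ therefore gives one of the matrices
\begin{equation}
U_f=Y_fR\,Y_q^\dagger,\qquad U'_f=Y_fRM^\dagger Y_q^T,
\end{equation}
or its conjugate. These matrices carry one slepton index and one squark index. The scalar propagators contract two of them through a bilinear form of norm at most $\epsilon/[(t+m^2)(t+m_{\tilde q}^2)]$.

Products of $U$ with $U'$ are odd in $k$ and vanish. A vector operator arises from two $U$ lines or from two $U'$ lines. After angular averaging and a Fierz transformation, their weights are $t/4$ and $1/2$, as in the standard expressions \cite{Hisano}. The coefficient for lepton chirality $X$ and quark chirality $Y$ thus satisfies
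\begin{equation}
|C_{XY}|\le\frac{\epsilon}{16\pi^2}\int_0^\infty\! t\,dt\;
\frac{\frac t4\|U_\ell\|_2\|U_\tau\|_2+\frac12\|U'_\ell\|_2\|U'_\tau\|_2}{(t+m^2)(t+m_{\tilde q}^2)} .
\label{CXY}
\end{equation}
Since $t(t+2h)\le(t+h)^2$ for every eigenvalue $h$ of $M^\dagger M$,
\begin{equation}
\frac t4\|U_f\|_2^2+\frac12\|U_f'\|_2^2
\le\kappa_Y^2\,{\rm Tr}\Big[Y_f\frac{t+2M^\dagger M}{4(t+M^\dagger M)^2}Y_f^\dagger\Big]
\le\frac{\kappa_Y^2N_{Xf}^2}{4t}.
\end{equation}
The gaugino and higgsino masses have dropped out. By the Cauchy--Schwarz inequality, the numerator in Eq.~(\ref{CXY}) is at most $\kappa_Y^2N_{X\ell}N_{X\tau}/(4t)$. Integrating, and using $C^q_X=(C_{XL}+C_{XR})/2$, gives Eq.~(\ref{boxF}).

A tensor operator needs two $U'$ lines ending on quarks of opposite chirality. There are at most two such pairings, each with Fierz weight $1/8$. Since $\|RM^\dagger\|\le1/(2\sqrt t)$, we have $\|U'_f\|_2\le\kappa N/(2\sqrt t)$. The numerator in Eq.~(\ref{CXY}) is then replaced by at most $N_{X\ell}N_{\bar X\tau}\kappa_L\kappa_R/(16t)$, which gives Eq.~(\ref{boxG}).

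\subsection{Penguin diagrams}

Write the LFV coupling of the $Z$ as $g_Zz_X\,\bar\ell\gamma^\mu P_X\tau Z_\mu$, with $g_Z^2=g^2+g'^2$. Up to a sign,
\begin{equation}
F^Z_q=\frac{g_Z^2}{e^2M_Z^2}\Big(\frac{T_3^q}{2Q_q}-s_{\rm w}^2\Big)z .
\end{equation}
Both penguins depend on the quark only through its gauge charges. Together with Eq.~(\ref{light}), this yields
\begin{equation}
F_b=F_\phi+F_b^{\rm box}-F_s^{\rm box},\qquad
F_c=\tfrac14(3F_\rho+F_\omega)+F_c^{\rm box}-F_u^{\rm box}.
\label{sum}
\end{equation}
These relations hold whatever the size of the penguins.

The penguins can also be bounded directly. Put $D_0=M_Z$, $D_\pm=\sqrt2M_W$ and $\Omega_\chi^2=D_\chi^2L(m,D_\chi)$. We show in \ref{app} that
\begin{align}
16\pi^2|F^\gamma_X|\le{}&\epsilon\Big[\frac{N^0_{X\ell}N^0_{X\tau}}{18m^2}
+\frac{N^\pm_{X\ell}N^\pm_{X\tau}}{3}L(m,m_C)\Big],
\label{phot}\\
16\pi^2|z_X|\le{}&\epsilon\Big[\big(\tfrac12n_X^2+y_\ell y_\tau\big)\Omega_0^2
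+\tfrac12N^\pm_{X\ell}N^\pm_{X\tau}\Omega_\pm^2\Big]\nonumber\\
&+n_X(y_\ell+y_\tau)\,\xi\,\Omega_0+\tfrac1{32}(n_X^2+y_\ell y_\tau)\,\xi^2 .
\label{zed}
\end{align}

Finally, applying the triangle inequality around the pure dipole amplitude gives
\begin{equation}
\Big|\sqrt{\BR(V\to\ell\tau)}-\sqrt{c_V\BR(\tau\to\ell\gamma)}\Big|
\le k_V\big(|F|+\lambda_V|G^{\rm box}|\big),
\label{two}
\end{equation}
where $c_V=4k_V^2\lambda_V^2r^2\Gamma_\tau/(\alpha m_\tau^5)$. Equations (\ref{boxF}), (\ref{boxG}), (\ref{phot}) and (\ref{zed}) bound the right-hand side explicitly.

\section{Numerical Analysis}
\label{sec:3}

All numbers below come from substitution in the formulas above. We take $\alpha=1/137$, $g^2=0.43$, $g'^2=0.13$, $s_{\rm w}^2=0.231$, $g_Z^2/M_Z^2=6.60\times10^{-5}\,{\rm GeV}^{-2}$ and $\Gamma_\tau=2.267\times10^{-12}$ GeV. The meson inputs are in Table~\ref{tab1}. They give $c_{J/\Psi}=4.7\times10^{-11}$ and $c_\Upsilon=2.5\times10^{-10}$. The form factors $F$, $G$ and $A_2$ are quoted in units of $10^{-9}\,{\rm GeV}^{-2}$.

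\begin{table}[h]
\centering
\caption{Meson inputs \cite{PDG} and kinematic factors.}
\label{tab1}
\begin{tabular}{llllll}
\hline
$V$ & $m_V$ (GeV) & Leptonic width or BR & $r$ & $\lambda_V$ & $k_V$ (GeV$^2$)\\
\hline
$\rho$ & 0.7753 & 7.0 keV & 2.292 & 1.260 & 2135\\
$\omega$ & 0.7827 & 0.60 keV & 2.270 & 1.257 & 627\\
$\phi$ & 1.0195 & 1.26 keV & 1.743 & 1.185 & 943\\
$J/\Psi$ & 3.097 & 5.97\% & 0.574 & 0.844 & 1.696\\
$\Upsilon(1S)$ & 9.460 & 2.48\% & 0.188 & 0.725 & 13.72\\
\hline
\end{tabular}
\end{table}

For each $\tau$ decay we impose the weaker of the $e$ and $\mu$ limits at 90\% C.L.\ \cite{taugamma,BelleV}, treated as a strict constraint:
\begin{equation}
\begin{aligned}
\BR(\tau\to\ell\gamma)&<4.2\times10^{-8},& \BR(\tau\to\ell\rho)&<2.2\times10^{-8},\\
\BR(\tau\to\ell\omega)&<3.9\times10^{-8},& \BR(\tau\to\ell\phi)&<2.3\times10^{-8}.
\end{aligned}
\label{data}
\end{equation}
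Equation (\ref{rad}) then gives $|A_2|\le1.72$. In all cases we assume $y_t\le1$ and $y_{u,d,s,c}\le0.03$.

\medskip\noindent{\bf Case (I): general spectrum.} We assume only
\begin{equation}
L(m,m_{\tilde q})\le5\ {\rm TeV}^{-2},\qquad y_b\le1,\qquad y_\tau\le0.6,\qquad y_\ell\le0.04,
\label{caseI}
\end{equation}
and set $\epsilon=1/2$. The mass condition admits sleptons at 90 GeV with squarks at 1 TeV. It also admits a compressed spectrum with all sfermions at 450 GeV. The coupling conditions cover $\tan\beta$ from about 2 to 50. Gaugino and higgsino masses, trilinear terms, mixings and phases are unrestricted.

For the $b$ quark and $X=(L,R)$, the sums in Eqs.~(\ref{boxF}) and (\ref{boxG}) are at most $(1.71,0.86)$ and $(0.82,0.44)$. Evaluating all flavors, we find
\begin{equation}
\begin{array}{l|ccc}
 & u,c & d,s & b\\ \hline
|F^{\rm box}|\le & 11.7 & 20.3 & 124\\
|G^{\rm box}|\le & 3.3 & 3.5 & 60
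\end{array}
\end{equation}
The left inequality in Eq.~(\ref{tri}), with the data (\ref{data}), gives
\begin{equation}
|F_\rho|\le79,\qquad |F_\omega|\le333,\qquad |F_\phi|\le169 .
\end{equation}
Equation (\ref{sum}) then yields $|F_c|\le167$ and $|F_b|\le314$. We also have $|G_c|\le4.3$ and $|G_b|\le61$. The right inequality in Eq.~(\ref{tri}) gives the main result,
\begin{equation}
\BR(J/\Psi\to\ell\tau)<9\times10^{-14},\qquad
\BR(\Upsilon(1S)\to\ell\tau)<2.5\times10^{-11}.
\label{main}
\end{equation}

This argument never uses the form of $M$ or of the penguin loops. It therefore also applies when extra neutralinos or charginos are added without new fermion--sfermion couplings, as in the NMSSM and the minimal R-symmetric model.

\medskip\noindent{\bf Case (II): TeV sfermions with arbitrary flavor mixing.} We take $m=m_{\tilde q}=0.99$ TeV, $m_C=100$ GeV, $\epsilon=1/2$ and $\xi\le0.1$. For the couplings we take $y_b\le0.17$, $y_\tau\le0.11$ and $y_\ell\le0.007$, corresponding to $\tan\beta\le10$. Then $\Omega_0^2=0.0408$ and $\Omega_\pm^2=0.0578$, and Eq.~(\ref{zed}) gives $|z|\le7.1\times10^{-5}$. Table~\ref{tab2} lists the contributions. The only decay limit used here is $\tau\to\ell\gamma$.

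\medskip\noindent{\bf Case (III): the point of Ref.~\cite{Sun}.} The maxima of that paper were quoted for 1 TeV soft sfermion masses, $\tan\beta=10$, $\mu=M_2=200$ GeV and $A_l=Y_l\times1$ TeV. The mass insertions are $\delta^{23}=4\times10^{-3}$, $\delta^{13}=3\times10^{-4}$ and $\delta^{12}=0$. We read these as weak-scale parameters. All sfermions then lie above 0.99 TeV and the charginos above 100 GeV, so the point belongs to Case (II). Since $\delta^{12}=0$, we may take $\epsilon=4.1\times10^{-3}$. Moreover $\|\cM_{LR}\|\le m_\tau\times3$ TeV, so $\xi\le5.5\times10^{-3}$.

\begin{table}[h]
\centering
\caption{Upper bounds on the contributions, in units of $10^{-9}\,{\rm GeV}^{-2}$.}
\label{tab2}
\begin{tabular}{llccccc}
\hline
Case & Meson & $|F^\gamma|$ & $|F^Z|$ & $|F^{\rm box}|$ & $|G^{\rm box}|$ & $r|A_2|$\\
\hline
(II) & $J/\Psi$ & 2.2 & 7.4 & 2.0 & 0.43 & 0.99\\
(II) & $\Upsilon(1S)$ & 2.2 & 26.4 & 6.9 & 0.55 & 0.33\\
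(III) & $J/\Psi$ & 0.02 & 0.12 & 0.02 & 0.004 & 0.99\\
(III) & $\Upsilon(1S)$ & 0.02 & 0.40 & 0.06 & 0.005 & 0.33\\
\hline
\end{tabular}
\end{table}

The resulting limits are collected in Table~\ref{tab3}. For $\Psi(2S)$, $\Upsilon(2S)$ and $\Upsilon(3S)$, both $r$ and $\lambda_V$ are smaller than for the ground states. The ground-state bounds therefore apply after multiplication by the ratios of $k_V^2$, which are 0.34, 1.0 and 1.3.

\begin{table}[h]
\centering
\caption{Upper bounds on the branching ratios. Our bounds include both charge assignments and also hold for $e\tau$.}
\label{tab3}
\begin{tabular}{lll}
\hline
 & $J/\Psi\to\mu\tau$ & $\Upsilon(1S)\to\mu\tau$\\
\hline
Experiment \cite{exp} & $2.0\times10^{-6}$ & $2.6\times10^{-6}$\\
Ref.~\cite{Sun} & $1.6\times10^{-7}$ & $5.3\times10^{-7}$\\
Case (I) & $9\times10^{-14}$ & $2.5\times10^{-11}$\\
Case (II) & $5\times10^{-16}$ & $2.5\times10^{-13}$\\
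Case (III) & $3\times10^{-18}$ & $1\times10^{-16}$\\
\hline
\end{tabular}
\end{table}

The values of Ref.~\cite{Sun} exceed the Case (III) bounds by factors of about $5\times10^{10}$ and $5\times10^{9}$. We have not traced the origin of this discrepancy. It is far too large to come from the approximations made here: $\BR(J/\Psi\to\mu\tau)=1.6\times10^{-7}$ would require a one-loop coefficient $|C^c|\simeq1.4\times10^{-5}\,{\rm GeV}^{-2}$, larger than the Fermi constant.

We do not claim that the constants are optimal, but an example limits how much Case (II) can be improved. Keep a 100 GeV wino and one left-handed slepton doublet of mass $m=0.99$ TeV, an equal mixture of the flavors $\ell$ and $\tau$. Decouple all other superpartners, with no left--right mixing. Only the photon penguin survives. The integral with weight $p_\pm$ in Eq.~(\ref{A1}) equals $6.7/m^2$, so $|F|\ge1.5$. The dipole formulas of Ref.~\cite{Hisano} give $|A_2|\le g^2/(192\pi^2m^2)$, which is below 0.24 in our units. The limits (\ref{data}) are satisfied, and Eq.~(\ref{tri}) gives
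\begin{equation}
\BR(J/\Psi\to\ell\tau)>5\times10^{-18},\qquad \BR(\Upsilon(1S)\to\ell\tau)>4\times10^{-16}.
\end{equation}
The true maxima under the assumptions of Case (II) thus lie within two and three orders of magnitude, respectively, of our bounds.

\section{Conclusions}
\label{sec:4}

We have bounded $J/\Psi,\Upsilon\to\ell\tau$ in the MSSM with a high-scale seesaw, for arbitrary flavor structure and arbitrary gaugino and higgsino masses. Under the conditions (\ref{caseI}), the branching ratios are below $9\times10^{-14}$ and $2.5\times10^{-11}$. These limits lie six and four orders of magnitude below the maxima reported in Ref.~\cite{Sun}. They are also more than two orders of magnitude stronger than those implied by the Drell--Yan analysis of Ref.~\cite{DY1}, and they remain valid for light sleptons. The cancellations that let $\Upsilon\to\ell\tau$ saturate its experimental limit in the effective theory \cite{Calibbi} cannot do so in this model.

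The numbers inherit the uncertainties of the one-loop approximation and, in Case (I), of treating $\rho$, $\omega$ and $\phi$ as narrow, ideally mixed states. Even a sample of $10^{13}$ $J/\Psi$ mesons would contain fewer than about one $\ell\tau$ event. A signal at any planned sensitivity would therefore point to physics outside the model considered here.

\appendix
\section{Proof of the penguin bounds}
\label{app}

Let $|f\rangle$ denote $Y_f$, viewed as a vector in the tensor product of the fermion and slepton spaces. Its norm is $N_{Xf}$.

\subsection*{Photon penguin}

In Feynman-parameter form, the result of Ref.~\cite{Hisano} is
\begin{equation}
A_{1X}=\frac1{96\pi^2}\sum_\chi\int_0^1\!du\;p_\chi(u)\,
\big\langle\ell\big|\big[uM^\dagger M+(1-u)\cM\big]^{-1}\big|\tau\big\rangle,
\label{A1}
\end{equation}
with $p_0=(1-u)^3$ and $p_\pm=u^2(3-u)$. Expand in eigenvectors of $M^\dagger M$. For an eigenvalue $h$, the inverse in brackets equals $S/(1-u)$ at $t=uh/(1-u)$. By Eq.~(\ref{eps}), its $\ell\tau$ block has norm at most $\epsilon/[uh+(1-u)m^2]$. Now use $h\ge0$ in the neutral sector, and $h\ge m_C^2$ with $p_\pm\le2$ in the charged sector. Summing over eigenvectors with the Cauchy--Schwarz inequality gives Eq.~(\ref{phot}).

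\subsection*{Z penguin: a finite representation}

At zero momentum, the part of the $Z$ current proportional to electric charge drops out by the Ward identity. It suffices to couple a constant Euclidean field $a_\mu$ to $T=T_3$. Gauge invariance of the vertices reads $(T_\psi+T_\varphi+T_f)|f\rangle=0$. Up to a sign, the chirality-conserving self-energy is
\begin{gather}
\Sigma=\int\!\frac{d^dk}{(2\pi)^d}\,
\langle\ell|\,\mathcal G\otimes[(k'+aT_\varphi)^2+\cM]^{-1}|\tau\rangle,\qquad k'=-k-p,\\
\mathcal G=\big[\bar\sigma\!\cdot\!(k+aT_\psi)+M^\dagger[\sigma\!\cdot\!(k-aT_\psi)]^{-1}M\big]^{-1}.
\end{gather}
Including the external-leg diagrams, $z_X\sigma_\mu=(\partial_{a^\mu}-T_f\partial_{p^\mu})\Sigma$ at $a=p=0$. Chirality-flipping self-energies only rotate the lepton fields unitarily, which leaves the tree-level $Z$ coupling diagonal.

At $a=0$, after angular averaging,
\[
\partial_a\mathcal G=\sigma R\big[(1-\tfrac2d)\,tT_\psi-M^\dagger T_\psi M\big]R,\qquad
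\partial_k\mathcal G=\sigma\big[R-\tfrac2d\,tR^2\big].
\]
The $a$ derivative of the scalar propagator is $-2k'ST_\varphi S$. From these two $a$ derivatives subtract $\frac12\{T_\psi,\partial_k\mathcal G\}$ and $\frac12\{T_\varphi,\partial_{k'}S\}$, respectively. After integration by parts, the subtracted pieces and the $\partial_p$ term combine into an anticommutator with $T_\psi+T_\varphi+T_f$. This vanishes between $\langle\ell|$ and $|\tau\rangle$. The remainder converges, so we set $d=4$:
\begin{gather}
16\pi^2z_X=\sum_\chi\int_0^\infty\! t\,dt\,
\langle\ell|\,X_\psi\otimes S+\tfrac t2\,R\otimes X_\varphi\,|\tau\rangle,
\label{zrep}\\
X_\psi=R\big[\tfrac t2T_\psi-M^\dagger T_\psi M\big]R-\tfrac12\big\{T_\psi,R-\tfrac t2R^2\big\},\\
X_\varphi=ST_\varphi S-\tfrac12\{T_\varphi,S^2\}.
\end{gather}

\subsection*{Fermion factors}

Define
\[
\widehat M=\begin{pmatrix}0&M^\dagger\\M&0\end{pmatrix},\qquad
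\widehat T=\begin{pmatrix}T_\psi&0\\0&-T_\psi\end{pmatrix},\qquad
W=\begin{pmatrix}\frac12&0\\0&1\end{pmatrix}.
\]
For a unit vector $u$ of isospin $T_u$, put
\[
x_u=(\sqrt t+i\widehat M)^{-1}(u,0)=(\sqrt t\,Ru,\,-iMRu).
\]
Then $\|x_u\|^2\le1/t$, and direct substitution gives
\begin{equation}
\langle u|X_\psi|v\rangle=\big\langle x_u\big|W\big[\widehat T-\tfrac12(T_u+T_v)\big]\big|x_v\big\rangle .
\label{Xpsi}
\end{equation}

Split $x_u=x_u^\parallel+x_u^\perp$, where $x_u^\parallel$ lies in the eigenspace $\widehat T=T_u$. Only the gaugino--higgsino mixing in $\widehat M$ fails to commute with $\widehat T$, and its norm is at most $D_\chi$. Project $(\sqrt t+i\widehat M)x_u=(u,0)$ on the complement of this eigenspace. Since $\widehat M$ is Hermitian, this gives $\sqrt t\,\|x_u^\perp\|\le D_\chi\|x_u^\parallel\|$. Hence
\begin{equation}
\|x_u^\perp\|\le\frac{\theta}{\sqrt t},\qquad
\theta^2=\frac{D_\chi^2}{t+D_\chi^2},\qquad
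\int_0^\infty\!\frac{\theta^2\,dt}{t+m^2}=\Omega_\chi^2 .
\label{theta}
\end{equation}

In the charged sector, $|f\rangle$ involves a single fermion state $u$. Charge conservation restricts $\widehat T$ on $x_u$ to two eigenvalues that differ by $1/2$, so $|\langle u|X_\psi|u\rangle|\le\theta^2/(2t)$. All sneutrinos have the same isospin, so $X_\varphi=0$. With Eq.~(\ref{eps}), this gives the $\Omega_\pm^2$ term of Eq.~(\ref{zed}).

In the neutral sector,
\[
|f\rangle=n_X\,w\otimes s_f+y_f\,h\otimes\bar s_f .
\]
Here $w$ is a unit gaugino vector with $T_w=0$, and $h=\tilde H_d^0$ has $T_h=1/2$. The sleptons $s_f$ and $\bar s_f$ have flavor $f$ and chiralities $X$ and $\bar X$. The eigenvalues of $\widehat T$ are $0$ and $\pm1/2$. Equations (\ref{Xpsi}) and (\ref{theta}) give
\begin{equation}
\begin{aligned}
|\langle w|X_\psi|w\rangle|&\le\frac{\theta^2}{2t},&\qquad |\langle h|X_\psi|h\rangle|&\le\frac{\theta^2}{t},\\
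|\langle w|X_\psi|h\rangle|&\le\frac{3\theta}{4t},& |\langle w|R|h\rangle|&\le\frac{\theta}{t}.
\end{aligned}
\label{fer}
\end{equation}
For the third bound, write $\widehat T-\frac14=\frac12\widehat T+\frac12(\widehat T-\frac12)$, and let the first term act on $x_w$ and the second on $x_h$. For the fourth, note that $\sqrt t\,\langle h|R|w\rangle$ is a component of $x_w^\perp$.

\subsection*{Slepton factors}

Let $s$ be a unit vector of definite chirality, say left. Write $Ss=(\eta_L,\eta_R)$, and denote the opposite-chirality part by $(Ss)^\perp=\eta_R$. Then
\[
\eta_R=-(t+\cM_{RR})^{-1}\cM_{RL}\,\eta_L .
\]
The definition of $\delta$ implies
\[
(1-\delta^2)\langle\eta_L|\cM_{LL}|\eta_L\rangle\le\langle s|\cM S^2|s\rangle\equiv\pi(t),
\qquad \int_0^\infty\!\pi(t)\,dt=1 .
\]
Every eigenvalue $c$ of $\cM_{RR}$ is at least $m^2$, so $c/(t+c)^2$ is bounded both by $1/(4t)$ and by $1/(t+m^2)$. It follows that
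\[
\|(Ss)^\perp\|^2\le\xi^2\,\pi(t)\min\Big\{\frac1{4t},\frac1{t+m^2}\Big\}.
\]
Integrating, with the Cauchy--Schwarz inequality in the second case, we obtain
\begin{equation}
\int_0^\infty\! t\,\|(Ss)^\perp\|^2dt\le\frac{\xi^2}4,\qquad
\int_0^\infty\!\theta\,\|(Ss)^\perp\|\,dt\le\xi\,\Omega_0 .
\label{sca}
\end{equation}

Three kinds of neutral term remain in Eq.~(\ref{zrep}).

(i) The $ww$ and $hh$ terms of $X_\psi\otimes S$ are bounded by $\epsilon\,(n_X^2/2+y_\ell y_\tau)\,\Omega_0^2$. This follows from Eqs.~(\ref{eps}) and (\ref{fer}).

(ii) For sleptons of equal chirality, $\langle s|X_\varphi|s'\rangle=\pm\frac12\langle(Ss)^\perp|(Ss')^\perp\rangle$. Since $0\le tR\le1$, the $ww$ and $hh$ terms containing $X_\varphi$ are, up to sign, off-diagonal elements of positive operators. By Eq.~(\ref{sca}), these operators have norm at most $\xi^2/16$. The two terms together are therefore bounded by $(n_X^2+y_\ell y_\tau)\,\xi^2/32$.

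(iii) For sleptons of opposite chirality,
\[
|\langle s|S|s'\rangle|\le\|(Ss)^\perp\|,\qquad
|\langle s|X_\varphi|s'\rangle|\le\frac{\|(Ss)^\perp\|+\|(Ss')^\perp\|}{4(t+m^2)} .
\]
By Eqs.~(\ref{fer}) and (\ref{sca}), each of the two gaugino--higgsino cross terms is at most $(\frac34+\frac14)\,\xi\Omega_0$ times its coupling. The couplings are $n_Xy_\tau$ and $n_Xy_\ell$.

Adding (i)--(iii) to the charged contribution proves Eq.~(\ref{zed}).

\begin{thebibliography}{99}
\bibitem{exp} BES Collaboration, hep-ex/0406018; BESIII Collaboration, arXiv:2103.11540; Belle Collaboration, arXiv:2201.09620.
\bibitem{Ardu} M. Ardu, L. Calibbi, M. Fedele, F. Mescia, arXiv:2604.11889.
\bibitem{Sun} K.-S. Sun, T.-F. Feng, T.-J. Gao, S.-M. Zhao, arXiv:1208.2404.
\bibitem{Dong} X.-X. Dong et al., arXiv:1710.07408; arXiv:2402.11240.
\bibitem{MRSSM} \emph{The lepton flavor violating decays of vector mesons in the MRSSM}, arXiv:2204.06234.
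\bibitem{NPZ} S. Nussinov, R. D. Peccei, X. M. Zhang, Phys. Rev. D 63 (2001) 016003; T. Gutsche, J. C. Helo, S. Kovalenko, V. E. Lyubovitskij, Phys. Rev. D 81 (2010) 037702.
\bibitem{Hazard} D. E. Hazard, A. A. Petrov, arXiv:1607.00815.
\bibitem{Calibbi} L. Calibbi, T. Li, X. Marcano, M. A. Schmidt, arXiv:2207.10913.
\bibitem{DY1} A. Angelescu, D. A. Faroughy, O. Sumensari, arXiv:2002.05684.
\bibitem{DY2} S. Descotes-Genon, D. A. Faroughy, I. Plakias, O. Sumensari, arXiv:2303.07521.
\bibitem{Hisano} J. Hisano, T. Moroi, K. Tobe, M. Yamaguchi, Phys. Rev. D 53 (1996) 2442.
\bibitem{loops} A. Brignole, A. Rossi, hep-ph/0404211; T. Fukuyama, A. Ilakovac, T. Kikuchi, hep-ph/0506295.
\bibitem{Crivellin} A. Crivellin, Z. Fabisiewicz, W. Materkowska, U. Nierste, S. Pokorski, J. Rosiek, arXiv:1802.06803.
\bibitem{Ilakovac} A. Ilakovac, hep-ph/9910213.
\bibitem{PDG} Particle Data Group, \emph{Review of Particle Physics}.
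\bibitem{taugamma} Belle Collaboration, arXiv:2103.12994; BaBar Collaboration, arXiv:0908.2381.
\bibitem{BelleV} Belle Collaboration, N. Tsuzuki et al., arXiv:2301.03768.
\end{thebibliography}

\end{document}
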